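\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{\textbf{Versal unfoldings and integrable hierarchies in one space dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Critical points of a versal unfolding are known to obey Hamilton-Jacobi type equations with as many space variables as the corank. It is shown that every isolated singularity has a versal unfolding whose critical points obey an integrable first order hierarchy with a single space variable. The least possible number of components is found exactly, in terms of the Hilbert function of the local algebra. If this number is to equal the corank, equations of hydrodynamic type occur only for the A and D series. For the hierarchies generated by the Euler-Poisson-Darboux system, normal forms of all critical points are obtained, for any order and corank, together with a product formula for their discriminants.
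\end{abstract}

\tableofcontents

\section{Introduction}

Singularities of functions and integrable equations are linked in several ways. The critical points of the unfolding of $A_\mu$ move according to the Burgers-Hopf (BH) hierarchy \cite{KK,Givental}. The base of a versal unfolding is a Frobenius manifold, which carries a hierarchy whose $\mu$ fields are the coordinates of the base \cite{Dubr1}. In the opposite direction, gradient catastrophes of quasilinear systems are described by folds, cusps and sections of the umbilic catastrophes, see \cite{Rakhimov,Dubr2} and the recent papers \cite{Shav1,Shav2}.

Our starting point is the paper \cite{Kon} by Konopelchenko. For versal unfoldings of corank $m$, and in detail for the A,D,E singularities, he derived the Hamilton-Jacobi type system
\begin{equation}\label{HJ}
\varphi_{t_k}=e_k(\varphi_{t_1},\dots,\varphi_{t_m}),
\end{equation}
where $u_i=\varphi_{t_i}$ is the critical point and the $e_k$ form a basis of the local algebra. This system has $m$ space variables, and the question of its $1+1$-dimensional reductions was raised there for the E series. In corank two and three, $1+1$-dimensional integrable systems were obtained in \cite{Kon} for particular nonversal unfoldings. They are generated by polynomial solutions $W_k$ of the Euler-Poisson-Darboux (EPD) system, and three of these polynomials were recognized as the normal forms $D_4$, $X_9$ and $P_8$.

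The description of hodograph solutions as critical points of EPD solutions is due to \cite{KAM}, where the degenerate critical points with distinct Riemann invariants were characterized for the dispersionless coupled KdV hierarchies. It was extended to general Lauricella functions in \cite{KKS}. The zero sets of ideals closely related to the gradient ideals of $W_k$ were found by Chmutova and Etingof \cite{CE} in their work on Cherednik algebras.

Let $h_k$ be the Hilbert function of the local algebra of an isolated singularity, and put
\begin{equation}\label{nstar}
n_*=\max_{j\ge1}\left\lceil\frac{h_1+\dots+h_j}{j}\right\rceil .
\end{equation}
As in \cite{Kon}, unfoldings are linear in the parameters. We prove the following.

1. Every isolated singularity has, up to stable equivalence, a \emph{versal} unfolding in $n_*$ variables whose critical points obey a $1+1$-dimensional hierarchy of commuting first order flows, solvable by the hodograph method. No versal unfolding in fewer variables obeys any first order evolution system with one space variable, integrable or not (Theorems \ref{exist} and \ref{lower}).

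2. The number $n_*$ equals the corank exactly when $h_2\le h_1$. This includes all A,D,E singularities, and $E_6,E_7,E_8$ are governed by one and the same two-component hierarchy. With this number of components, the equations can be of hydrodynamic type only for $A_\mu$ and $D_\mu$ (Corollary \ref{corank} and Theorem \ref{hydro}).

3. For the EPD hierarchies with any number of components and any nonzero exponents, the generating function near each of its critical points is equivalent to a direct sum of polynomials $W_k$. The discriminant of $W_k$ is an explicit product of linear factors (Theorems \ref{disc} and \ref{normal}). This determines all the simple and unimodal singularities that occur, and shows that these unfoldings are never versal in corank two or more.

\section{Thom's catastrophes and A,D,E singularities}

We begin by fixing notation (see \cite{AGV}). All functions are holomorphic, and singularities are considered up to stable right equivalence. Let $F_0(x_1,\dots,x_n)$ have an isolated critical point of corank $m\ge1$ at the origin. Let $\m$ be the maximal ideal of the ring $\mathcal O$ of germs, $J$ the gradient ideal, $Q=\mathcal O/J$ the local algebra and $\q$ its maximal ideal. Then $h_k=\dim\q^k/\q^{k+1}$, so that $h_1=m$ and $\sum_{k\ge0}h_k=\mu$. The unfolding
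\begin{equation}\label{unf}
F(x;t)=F_0(x)+\sum_{k=1}^N t_ke_k(x)
\end{equation}
is versal if $1,e_1,\dots,e_N$ span $Q$. We omit the additive parameter $t_0$.

For a versal unfolding the critical set $C=\{(u,t):F_x(u;t)=0\}$ is a manifold of dimension $N$. We always replace it by a small connected neighbourhood of the origin. Let $H$ be the Hessian matrix of $F$. Where $\det H\neq0$, the critical point $u$ is a function of $t$ and
\begin{equation}\label{basic}
H\,u_{t_k}=-\nabla e_k(u).
\end{equation}
We say that the critical points \emph{obey a $1+1$-dimensional system} if, on a nonempty open part of $C$,
\begin{equation}\label{sys}
u_{t_k}=G_k(u,u_s),\qquad k=1,\dots,N,
\end{equation}
where $\partial_s$ is a constant vector field on the base and the $G_k$ are holomorphic near the values taken by $(u,u_s)$. The system has $n$ components. It is of \emph{hydrodynamic type} if $G_k=A_k(u)u_s$.

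For $A_\mu$ one has $e_k=x^k$, and (\ref{basic}) gives the BH hierarchy $u_{t_k}=ku^{k-1}u_{t_1}$.

For the D and E singularities, $e_1=x$ and $e_2=y$. Write the critical point as $(u,v)$ and put $\Delta=\det H$. Then (\ref{basic}) gives
\[
u_{t_1}=-\frac{F_{yy}}{\Delta},\qquad u_{t_2}=v_{t_1}=\frac{F_{xy}}{\Delta},\qquad v_{t_2}=-\frac{F_{xx}}{\Delta},
\]
\begin{equation}\label{comb}
(u,v)_{t_k}=e_{kx}(u,v)\,(u,v)_{t_1}+e_{ky}(u,v)\,(u,v)_{t_2}.
\end{equation}
To get a system (\ref{sys}) with $s=t_1$, it remains to express $v_{t_2}$ through $u,v$ and their $t_1$-derivatives.

The versal unfolding of $D_\mu$ is $x^2y+y^{\mu-1}+t_1x+\sum_{k=2}^{\mu-1}t_ky^{k-1}$. Here $F_{xx}=2v$ and $F_{xy}=2u$, so
\begin{equation}\label{D}
u_{t_k}=(v^{k-1})_{t_1},\qquad v_{t_k}=-(k-1)\frac{v^{k-1}}{u}\,v_{t_1},\qquad k\ge2 .
\end{equation}
These flows are of hydrodynamic type. They leave $uv$ constant, and they are BH flows for $v$ with respect to the derivative $(uv)^{-1}\partial_{t_1}$. Hence they commute.

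The standard versal unfoldings of $E_6,E_7,E_8$ used in \cite{Kon} all have the form $x^3+x\,a(y;t)+b(y;t)$. Thus $F_{xx}=6u$ and $1+6uu_{t_1}=-F_{xy}^2/\Delta$, and we obtain
\begin{equation}\label{E}
u_{t_2}=v_{t_1},\qquad v_{t_2}=\frac{6u\,v_{t_1}^2}{1+6u\,u_{t_1}} .
\end{equation}
The other flows are given by (\ref{comb}), where $e_k$ runs over the monomials $y^l$ and $xy^l$. The system (\ref{E}) is not quasilinear, and we shall see that this cannot be avoided.

In the last example, part of the Hessian is a known function of the critical point, and the rest is recovered from $u_{t_1},v_{t_1}$. The next section applies this idea to all singularities.

\section{Integrable hierarchies for arbitrary singularities}

Let $F_0$ be any function of $n$ variables. For $K\ge2$ consider the unfolding by pure powers
\begin{equation}\label{pure}
F=F_0(x)+s(x_1+\dots+x_n)+\sum_{i=1}^n\sum_{k=1}^{K}t_{ik}x_i^k .
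\end{equation}
The off-diagonal entries of $H$ do not depend on the parameters. The equation $Hu_s=-(1,\dots,1)^T$ determines the diagonal ones. So $H=\mathsf H(u,u_s)$, where
\begin{equation}\label{HH}
\mathsf H_{il}(u,p)=F_{0x_ix_l}(u)\quad(i\ne l),\qquad
\mathsf H_{ii}(u,p)=-\frac1{p_i}\Big(1+\sum_{l\ne i}F_{0x_ix_l}(u)\,p_l\Big).
\end{equation}
With $\mathbf e_i$ the standard basis of $\C^n$, equation (\ref{basic}) becomes
\begin{equation}\label{hier}
u_{t_{ik}}=-k\,u_i^{k-1}\,\mathsf H(u,u_s)^{-1}\mathbf e_i .
\end{equation}
This requires $\det H\ne0$ and $u_{is}\neq0$ for all $i$. For fixed $u$, the diagonal of $H$ can be prescribed freely by means of the $t_{i2}$. Both requirements are polynomial inequations in the diagonal entries, and they hold when these entries are equal and large. So they hold on a dense open part of $C$.

The flows (\ref{hier}) make sense for all $k\ge1$. If $F_0$ has no mixed derivatives, they are $n$ independent BH hierarchies. In general they are integrable in the following sense, modelled on Tsarev's hodograph method \cite{Tsarev}.

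\begin{lemma}\label{hod}
The flows (\ref{hier}) commute. Let $u^0(s)$ be analytic initial data with $u^0_{is}\ne0$ for all $i$ and $\det\mathsf H(u^0,u^0_s)\neq0$. Then a common local solution with these data is the critical point of $F+\sum_i a_i(x_i)$, where
\[
a_i'(u_i^0(s))=-s-F_{0x_i}(u^0(s)).
\]
\end{lemma}

Proof. The functions $a_i$ are well defined locally up to constants, since $u^0_{is}\ne0$. By construction $u^0(s)$ is a critical point of $F+\sum a_i$ at $t=0$. Differentiation in $s$ shows that its Hessian is $\mathsf H(u^0,u^0_s)$, so it is nondegenerate and continues to a critical point $u(s,t)$. Adding $\sum a_i$ does not change (\ref{HH}). Hence $u(s,t)$ solves all the equations (\ref{hier}) with $k\le K$, and $K$ is arbitrary. The commutator of two flows is a function of $u,u_s,u_{ss}$ which vanishes on common solutions. These arguments are free in the initial data, so the commutator is zero. $\square$

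\medskip
The same proof applies to (\ref{comb}), (\ref{E}). One uses the function $x^3+xa(y)+b(y)+\sum t_ke_k$, with $a$ and $b$ determined by $a(v^0)=-t_1-3(u^0)^2$ and $b'(v^0)=-u^0a'(v^0)$.

We now have to choose coordinates in which (\ref{pure}) is versal. This is a question about the local algebra alone.

\begin{lemma}\label{span}
Let $Q$ be a finite-dimensional local $\C$-algebra, and suppose that $h_1+\dots+h_j\le nj$ for all $j\ge1$. Then for generic $g_1,\dots,g_n\in\q$ the powers $g_i^k$, $k\ge1$, span $\q$.
\end{lemma}

Proof. We use induction on the least $j$ with $\q^{j+1}=0$. The case $j=0$ is trivial. Let $V$ be the span of the powers. The induction hypothesis for $Q/\q^j$ gives $V+\q^j=\q$.

Call a \emph{relation} a nonzero $n$-tuple of polynomials $p_i$ of degree at most $j$, without constant terms, such that
\begin{equation}\label{rel}
p_1(g_1)+\dots+p_n(g_n)=0 .
\end{equation}
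If there is no relation, then $\dim V=nj\ge\dim\q$ and we are done.

Otherwise, let $k_i$ be the least order of vanishing at zero of $p_i$ over all relations. The numbers $k_i$ and $\dim V$ are determined by ranks of matrices that depend polynomially on $(g_1,\dots,g_n)$. So they are constant on a dense Zariski open set. By symmetry the generic values of the $k_i$ are all equal to one number $k\le j$.

Since the rank is locally constant, every relation extends holomorphically to nearby $n$-tuples. Fix $i$ and a relation in which $p_i$ has order $k$. As in Terracini's lemma, differentiate (\ref{rel}) with respect to $g_i$ in a direction $w\in\q$. This gives
\[
p_i'(g_i)\,w=-\sum_l\dot p_l(g_l)\in V .
\]
The element $p_i'(g_i)$ is a unit times $g_i^{k-1}$. Hence $g_i^{k-1}\q\subset V$ for each $i$, and $V$ contains the ideal $(g_1^k,\dots,g_n^k)$.

All polynomials in such a relation have order at least $k$. Reducing it modulo $\q^{k+1}$ shows that the classes of $g_1^k,\dots,g_n^k$ in $\q^k/\q^{k+1}$ are linearly dependent. By polarization, this space is spanned by $k$-th powers. Choosing them one at a time, we see that $n$ generic $k$-th powers are either independent or span it. So they span it, and by Nakayama's lemma $(g_1^k,\dots,g_n^k)=\q^k$. Thus $V\supset\q^k\supset\q^j$, and $V=\q$. $\square$

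\begin{theorem}\label{exist}
Let $f$ be an isolated singularity and $n\ge n_*$. There is a germ $F_0(x_1,\dots,x_n)$, stably equivalent to $f$, for which the unfolding (\ref{pure}) is versal when $K$ is large. Its critical points obey the $n$-component integrable hierarchy (\ref{hier}).
\end{theorem}

Proof. Represent $f$ by a germ in $m$ variables, and take generic $g_1,\dots,g_n$ in its local algebra as in Lemma \ref{span}. Since $n\ge h_1=m$, the classes of $g_1,\dots,g_m$ form a basis of $\q/\q^2$. Use their representatives as coordinates $x_1,\dots,x_m$, represent the other $g_i$ by polynomials in them, and put
\[
F_0=f(x_1,\dots,x_m)+\sum_{i>m}\big(x_i-g_i(x_1,\dots,x_m)\big)^2 .
\]
This germ is stably equivalent to $f$. Its local algebra is $Q$, and the class of $x_i$ is $g_i$ for every $i$. So $1$ and the $x_i^k$ span $Q$. $\square$

\section{Number of components and systems of hydrodynamic type}

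The number of components in Theorem \ref{exist} cannot be lowered, even if integrability is given up.

\begin{theorem}\label{lower}
If the critical points of a versal unfolding (\ref{unf}) in $n$ variables obey a $1+1$-dimensional system, then $n\ge n_*$.
\end{theorem}

Proof. Choose linear coordinates $x=(x',x'')$ so that the kernel of the Hessian of $F_0$ at the origin is the $x'$-space. By versality, the vectors $\nabla e_k(0)$ and the columns of this Hessian span $\C^n$. We can therefore split the parameters as $t=(t',t'')$, with $m$ parameters in $t'$, so that the implicit function theorem presents $C$ as the graph
\[
u''=\chi(u',t''),\qquad t'=\tau(u',t'').
\]
Fix $j$. Using the coordinates $(u',t'')$ on $C$, let $\Phi$ be the holomorphic map with components
\[
\partial_{u'}^\alpha u\quad(0\le|\alpha|\le j-1),\qquad \partial_{u'}^\alpha\tau\quad(1\le|\alpha|\le j-1).
\]
We estimate its rank from both sides.

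Where $\det H\ne0$, the parameters $(t',t'')$ are also coordinates on $C$. By the formulas for derivatives of an inverse map, the components of $\Phi$ are rational functions of the $t$-derivatives of $u$ of orders $0,\dots,j-1$. By (\ref{sys}) and its differential consequences, these are functions of $u,u_s,\dots,\partial_s^{j-1}u$. So $\operatorname{rank}d\Phi\le nj$ on an open set. As $C$ is connected, this holds everywhere.

Now take a vector in the kernel of $d\Phi$ at the origin. It has no $u'$-component, so it is a direction $\eta$ in the $t''$-space. At $t''=0$ it satisfies
\[
\partial_\eta\chi=O(|u'|^j),\qquad\partial_\eta\tau=\zeta+O(|u'|^j)
\]
with a constant vector $\zeta$. Let $e$ be the combination of the $e_k$ with coefficients $(\zeta,\eta)$. Applying $\partial_\eta$ to the identity $F_x=0$, we get $\nabla e=O(|x'|^j)$ on the submanifold $Y=\{x''=\chi(x',0)\}$. So $e-e(0)$ vanishes on $Y$ to order at least $j+1$.

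The ideal $J$ is generated by the components of $x''-\chi(x',0)$ and $\tau(x',0)$, and hence contains the ideal of $Y$. Therefore the class of $e$ lies in $\C+\q^{j+1}$. By versality, the coefficient vectors with this property form a subspace of codimension $h_1+\dots+h_j$ in $\C^N$. The kernel of $d\Phi$ embeds in this subspace, and $\dim C=N$. Thus $h_1+\dots+h_j\le\operatorname{rank}d\Phi\le nj$. $\square$

\medskip
For example, the sequences $(h_1,h_2,\dots)$ for $P_8$, $X_9$ and $U_{12}$ are $(3,3,1)$, $(2,3,2,1)$ and $(3,4,3,1)$. So these singularities need exactly $3$, $3$ and $4$ components. A corank two singularity of multiplicity $\nu$ has $h_k\le\nu-1$, and needs at most $\nu-1$ components however large $\mu$ is.

The setting of \cite{Kon} is $n=m$. Then $F_0\in\m^3$. Let $T$ be the cubic part of $F_0$, and let $\rho$ be the dimension of the span of its partial derivatives. We have
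\begin{equation}\label{h2}
h_2=\tfrac12m(m+1)-\rho,\qquad\rho\le m .
\end{equation}

\begin{corollary}\label{corank}
One has $n_*=m$ if and only if $h_2\le h_1$, that is, in exactly the following cases: $m=1$; $m=2$ and $T\neq0$; $m=3$ and $\rho=3$.
\end{corollary}

In Arnold's notation these are the series A; D, E, J; and T (including $P_8$), Q, S.

\medskip
Proof. The inequality $h_2\le h_1$ is necessary by (\ref{nstar}), and (\ref{h2}) turns it into the stated list. It remains to check that $h_k\le m$ for all $k$ in these cases. This is clear for $m=1$. For $m=2$ it holds because $J$ contains an element of order two.

Let $m=\rho=3$. The three partial derivatives of $T$ have no common quadratic factor, being independent. If they had a common linear factor, its square would divide $T$, and then $\rho\le2$. So two generic combinations of them form a regular sequence. The quotient $R$ of the polynomial ring by these two has Hilbert function $1,3,4,4,\dots$ and contains a linear nonzerodivisor $\ell$. A third combination $q$ is nonzero in $R$, so $\ell^{k-2}q\ne0$ for all $k\ge2$. The associated graded algebra of $Q$ is a quotient of $R/(q)$, and hence $h_k\le3$. $\square$

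\begin{theorem}\label{hydro}
A singularity of corank $m$ has a versal unfolding in $m$ variables whose critical points obey a system of hydrodynamic type if and only if it is $A_\mu$ or $D_\mu$.
\end{theorem}

Proof. The BH hierarchy and (\ref{D}) give the ``if'' part. For the converse let $m\ge2$. After a linear change of parameters, and dropping constants, we may assume that $e_k\in x_k+\m^2$ for $k\le m$ and $e_k\in\m^2$ for $k>m$. Then $C$ is a graph $t'=\tau(u,t'')$, with $\tau$ affine in $t''$ and $\tau(u,0)=O(|u|^2)$. Let $\mathcal H_u$ be the linear span of the Hessians at all points of $C$ over $u$. It is spanned by the matrices
\begin{equation}\label{gens}
H|_{t''=0}\quad\text{and}\quad\partial_{t_k}H,\quad k>m,
\end{equation}
where $H$ is regarded as a function of $(u,t'')$. They are holomorphic in $u$.

The vectors $\nabla e_1,\dots,\nabla e_m$ form a basis. So (\ref{basic}) and $u_{t_k}=A_k(u)u_s$ express $H^{-1}$, for fixed $u$, as a linear function of $u_s\in\C^m$. The multiples of the Hessians concerned fill an open part of $\mathcal H_u$, and inversion maps it injectively into a space of dimension at most $m$. Hence $\dim\mathcal H_u\le m$ for an open set of $u$, and so for all $u$ near the origin.

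Let $E$ be the span of the quadratic parts of the $e_k$ with $k>m$. Put $u=\epsilon\xi$, divide the first matrix in (\ref{gens}) by $\epsilon$, and let $\epsilon\to0$. This gives
\[
\dim(E+\C\,\partial_\xi T)\le m\qquad\text{for all }\xi\in\C^m .
\]
By versality, $E$ and the forms $\partial_\xi T$ together span all quadratic forms, so $\dim E\ge h_2$. Since $\dim E\le m<m(m+1)/2$, some $\partial_\xi T$ lies outside $E$. Therefore $h_2+1\le m$, and (\ref{h2}) forces $m=\rho=2$. Thus $T$ is a binary cubic which is neither zero nor a cube. The isolated singularities with such a cubic part are the $D_\mu$ \cite{AGV}. $\square$

\section{Euler-Poisson-Darboux polynomials and their discriminants}

We pass to the nonversal unfoldings which do give systems of hydrodynamic type. For $\ep_1,\dots,\ep_n\in\C$ define polynomials $W_k(x)$ and $\theta_{i,d}(x)$ by
\[
G(z;x)=\prod_{i=1}^n(1-x_iz)^{-\ep_i}=\sum_{k\ge0}W_kz^k,\qquad
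\frac{G(z;x)}{1-x_iz}=\sum_{d\ge0}\theta_{i,d}z^d .
\]
The function $W=\sum_{k\ge1}t_kW_k$ solves the EPD system
\begin{equation}\label{EPD}
(x_i-x_l)W_{x_ix_l}=\ep_lW_{x_i}-\ep_iW_{x_l}.
\end{equation}
Its nondegenerate critical points $\beta$ with distinct coordinates obey the hierarchy $\beta_{it_k}=\theta_{i,k-1}(\beta)\beta_{it_1}$ \cite{KAM,KKS}. For equal exponents, $W$ is the generating function of \cite{Kon} up to a constant factor.

For a set $S$ of indices we put $\ep_S=\sum_{i\in S}\ep_i$. A superscript $S$ means that only the variables $x_i$, $i\in S$, are used. From the generating functions and Euler's identity,
\begin{equation}\label{ids}
\begin{gathered}
\partial_iW_{d+1}=\ep_i\theta_{i,d},\qquad (d+1)W_{d+1}=\sum_i\ep_ix_i\theta_{i,d},\\
\theta_{i,d+1}=x_i\theta_{i,d}+W_{d+1},\qquad \sum_i\ep_i\theta_{i,d}=\Big(d+\sum_i\ep_i\Big)W_d .
\end{gathered}
\end{equation}
Let $I_d=(\theta_{1,d},\dots,\theta_{n,d})$. Induction with the second and third identities gives
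\begin{equation}\label{tail}
\theta_{i,d+l}\in\m^lI_d,\qquad W_{d+l}\in\m^lI_d\qquad(l\ge1).
\end{equation}
So, modulo $I_d$, the series $G$ is a polynomial in $z$ of degree at most $d$, and each $G/(1-x_iz)$ is a polynomial of degree at most $d-1$.

A form has an isolated critical point exactly when the resultant of its partial derivatives is nonzero. We use the normalization $\Res(x_1^d,\dots,x_n^d)=1$ and the convention $0^0=1$.

\begin{theorem}\label{disc}
For all $n,d\ge1$,
\begin{equation}\label{res}
\Res(\partial_1W_{d+1},\dots,\partial_nW_{d+1})=(\ep_1\cdots\ep_n)^{d^{n-1}}
\prod_{S\neq\emptyset}\ \prod_{j=1}^{d}\Big(1+\frac{\ep_S}{j}\Big)^{j^{|S|-1}(d-j)^{n-|S|}} .
\end{equation}
\end{theorem}

For $n=2$ this amounts to the Stieltjes-Hilbert formula for the discriminant of a Jacobi polynomial \cite[\S6.71]{Szego}. The first step of the proof is a version of the argument of \cite[Lemma 3.4, Theorems 3.2 and 4.3]{CE}, which in essence already gives the zero set of (\ref{res}). A splitting into two groups of variables, as in the second step, is used for equal exponents in \cite{EGL}. What is added here is the formula itself, with all multiplicities.

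\medskip
Proof. The case $n=1$ is immediate, so let $n\ge2$. The first factor in (\ref{res}) comes from $\partial_iW_{d+1}=\ep_i\theta_{i,d}$. It remains to compute the polynomial $D(\ep)=\Res(\theta_{1,d},\dots,\theta_{n,d})$, for which $D(0)=1$.

\emph{Step 1: the factors.} Let $x\ne0$ be a zero of $I_d$. Let $y\ne0$ be the value of one of its coordinates, and put $S=\{i:x_i=y\}$. Then $G/(1-yz)$ is a polynomial of degree less than $d$. Its logarithmic derivative has residue $-\ep_S-1$ at $z=1/y$. Hence $\ep_S=-j$ for an integer $1\le j\le d$. It follows that
\[
D=\prod_{S,j}(1+\ep_S/j)^{M(S,j)}
\]
with integers $M(S,j)\ge0$. Also, at a generic point of the hyperplane $\ep_S=-j$, the only possible projective zero of $I_d$ is the indicator vector of $S$.

\emph{Step 2: lower bounds.} We use a consequence of Poisson's formula \cite[Ch.~3]{CLO}: if $n$ forms of degree $d$ have finitely many common zeros in $\mathbb P^{n-1}$, of total multiplicity $L$, then the resultant vanishes at these forms to order at least $L$. Indeed, after generic linear changes of the forms and the variables, the resultant is locally a unit times the determinant of multiplication by the last form on the affine quotient algebra of the others. This matrix is holomorphic in the coefficients and has corank $L$.

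Let $\ep$ be generic on $\ep_S=-j$, and let $S'$ be the complement of $S$. Assume that $j<d$ if $S'\neq\emptyset$, since otherwise the bound to be proved is zero. From $G=G^SG^{S'}$ and the degree bounds following (\ref{tail}) we obtain
\[
I_d\subset I_j^S+I_{d-j}^{S'} .
\]
By the last identity in (\ref{ids}), $\sum_{i\in S}\ep_i\theta^S_{i,j}=0$, and this relation is nontrivial because $\ep_S\ne0$. So the ideal on the right is generated by $|S|-1$ forms of degree $j$ and $n-|S|$ forms of degree $d-j$. Its projective zero set is finite by Step 1. B\'ezout's theorem now gives
\begin{equation}\label{Mlow}
M(S,j)\ge j^{|S|-1}(d-j)^{n-|S|}.
\end{equation}

\emph{Step 3: equality.} Set all exponents except $\ep_i$ to zero. Then $\theta_{i,d}=x_i^d\prod_{j=1}^d(1+\ep_i/j)$, and $\theta_{l,d}\equiv x_l^d$ modulo $x_i$ for $l\ne i$. Hence $D=\prod_j(1+\ep_i/j)^{d^{n-1}}$ on this line, and
\[
\sum_{S\ni i}M(S,j)=d^{n-1}=\sum_{S\ni i}j^{|S|-1}(d-j)^{n-|S|}
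\]
by the binomial theorem. So every inequality (\ref{Mlow}) is an equality. $\square$

\medskip
For instance, for $n=2$ and $\ep_1=\ep_2=\ep$, the resultant for $W_4$ is proportional to
\[
\ep^6(\ep+1)^6(\ep+2)^2(2\ep+1)(2\ep+3)^3 .
\]
This makes precise the genericity condition under which $X_9$ was found in \cite{Kon}. If all exponents are positive, as for the shallow water and coupled KdV hierarchies, every $W_k$ with $k\ge2$ has an isolated critical point of multiplicity $(k-1)^n$.

\section{Hierarchies of hydrodynamic type and normal forms}

Let all $\ep_i$ be nonzero, and let $W=\sum_{k\ge1}t_kW_k$ be a finite sum with $t\ne0$. Take any point $\beta\in\C^n$. Let $y_1,\dots,y_r$ be the distinct values of its coordinates, and put $S_a=\{i:\beta_i=y_a\}$. As in \cite{KAM}, introduce the polynomial part at $\lambda=\infty$,
\[
P(\lambda)=\Big(\sum_kt_k\lambda^{k-1}G(1/\lambda;\beta)\Big)_+ .
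\]
For fixed $\beta$ the map $t\mapsto P$ is a triangular bijection. Let $d_a$ be the order of vanishing of $P$ at $y_a$.

\begin{theorem}\label{normal}
The point $\beta$ is critical for $W$ if and only if all $d_a\ge1$. In this case the germ of $W-W(\beta)$ at $\beta$ is right equivalent to
\begin{equation}\label{nf}
\sum_{a=1}^rW^{S_a}_{d_a+1},
\end{equation}
whether or not the critical point is isolated. Every partition into sets $S_a$ and every choice of $d_a\ge1$ occurs.
\end{theorem}

Proof. We have $W=\oint\frac{d\lambda}{2\pi i}\sum_kt_k\lambda^{k-1}G(1/\lambda;x)$, the integral being over a large circle. For $x=\beta+\xi$,
\[
G(1/\lambda;x)=G(1/\lambda;\beta)\prod_aG^{S_a}\Big(\frac1{\lambda-y_a};\xi\Big).
\]
This gives the Taylor expansion
\begin{equation}\label{taylor}
W-W(\beta)=\sum_{l\ne0}c_l\prod_aW^{S_a}_{l_a}(\xi),\qquad
c_l=\oint\frac{d\lambda}{2\pi i}\,\frac{P(\lambda)}{\prod_a(\lambda-y_a)^{l_a}},
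\end{equation}
where $l=(l_1,\dots,l_r)$. Its linear part is $\sum_i\ep_iP(\beta_i)\xi_i$, which proves the first claim.

If $l_a\le d_a$ for all $a$, the integrand is a polynomial and $c_l=0$. If $l_a=d_a+1$ and the other entries of $l$ vanish, then $c_l=P^{(d_a)}(y_a)/d_a!\ne0$. Let $g$ be the sum of these $r$ terms and $R$ the sum of all the others. The gradient ideal of $g$ is $J=\sum_aI^{S_a}_{d_a}$.

Each term of $R$ either has a factor $W^{S_a}_{l_a}$ with $l_a\ge d_a+2$, or has a factor $W^{S_a}_{d_a+1}$ together with a further nonconstant factor. By (\ref{ids}) and (\ref{tail}), the term lies in $\m^2J$ and its derivatives lie in $\m J$. Ideals of $\mathcal O$ are closed in the $\m$-adic topology, so the same is true of $R$. Thus
\[
R=w\cdot\nabla g,\qquad\nabla R=B\,\nabla g,
\]
where the vector $w$ and the matrix $B$ vanish at $\xi=0$.

We finish by the homotopy method. For $g_\sigma=g+\sigma R$ we have $R=w_\sigma\cdot\nabla g_\sigma$, where $w_\sigma=(1+\sigma B^T)^{-1}w$. The flow $\phi_\sigma$ of $-w_\sigma$ fixes the origin, is defined near it for $0\le\sigma\le1$, and satisfies $g_\sigma\circ\phi_\sigma=g$. Rescaling each group of variables turns $g$ into (\ref{nf}). The last claim holds because $\beta$ and $P$ are arbitrary. $\square$

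\begin{corollary}\label{list}
In the setting of Theorem \ref{normal}:

(a) The critical point is isolated if and only if, for every $a$, one has $\ep_{S_a}\ne-d_a$ and no subset $S\subset S_a$ has $\ep_S\in\{-1,\dots,-(d_a-1)\}$. Then $\mu=\prod_ad_a^{|S_a|}$.

(b) If it is simple or unimodal, its type is one of
\[
A_\mu,\ D_4,\ E_6,\ E_8;\qquad P_8,\ X_9,\ J_{10},\ E_{12},\ E_{14},\ W_{12},\ U_{12}.
\]
All these types occur when $n\ge3$ and the exponents are positive.

(c) If it is isolated, the functions $1,W_1,W_2,\dots$ span a subspace of dimension at most $1+\sum_a(d_a-1)$ in its local algebra. So the times of the hierarchy never unfold it versally when the corank is at least two.
\end{corollary}

Proof. Part (a) follows from Theorems \ref{disc} and \ref{normal}.

For (b), the form (\ref{nf}) is quasihomogeneous with weights $1/(d_a+1)$. Weights not exceeding $1/2$ are invariants of an isolated singularity \cite{Saito}. In Arnold's tables of simple and unimodal singularities \cite{AGV}, the quasihomogeneous ones whose weights are all reciprocals of integers are exactly those listed. Each listed type contains a sum of at most three pure powers, and such sums are obtained from (\ref{nf}) with one-element sets $S_a$.

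For (c), the proof of Theorem \ref{normal} shows that the gradient ideal of $W$ at $\beta$ is $J$. By (\ref{ids}), (\ref{tail}) and $\ep_{S_a}\ne-d_a$, we have $W_l^{S_a}\in J$ for all $l\ge d_a$. Expand any combination of the $W_k$ by (\ref{taylor}), with its own polynomial $P$. Modulo $J$, only the terms with all $l_a\le d_a-1$ survive. Their coefficients depend only on $P$ modulo $\prod_a(\lambda-y_a)^{d_a-1}$, which gives the bound. The bound is less than $\mu$ when the corank $\sum_{d_a\ge2}|S_a|$ is at least two. $\square$

\medskip
The examples $D_4$, $X_9$ and $P_8$ of \cite{Kon} are the cases $r=1$ and $(n,d_1)=(2,2),(2,3),(3,2)$. Part (b) shows that $E_7$ and $D_\mu$ with $\mu\ge5$ never occur for these generating functions. It also shows that the two-component $W_k$ with $k\ge5$, described as unimodal in \cite{Kon}, have higher modality.

Finally, suppose that no $\ep_i$ is a nonpositive integer. Then every isolated critical point of \emph{any} local holomorphic solution $U$ of (\ref{EPD}) also has the normal form (\ref{nf}). To see this, let $U_k$ be the lowest homogeneous part of $U-U(\beta)$ in $\xi$. By (\ref{EPD}) it has no mixed derivatives between different sets $S_a$. Within one set, its derivatives $\gamma_\alpha=\partial^\alpha U_k$ of order $k$ satisfy
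\[
(\alpha_i+\ep_i)\gamma_{\alpha+\mathbf e_l}=(\alpha_l+\ep_l)\gamma_{\alpha+\mathbf e_i},\qquad|\alpha|=k-1,
\]
which determines them up to a common factor. So $U_k$ is a linear combination of the $W_k^{S_a}$. By (\ref{taylor}), it is the lowest part of some $W-W(\beta)$: take $P$ divisible by $\prod_a(\lambda-y_a)^{k-1}$, with suitable derivatives of order $k-1$ at the $y_a$. Subtracting and repeating, we match the jet of $U$ to any order by a finite sum $W$ plus a constant. Finite determinacy of isolated critical points \cite{AGV} and Theorem \ref{normal} then give the claim.

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{KK} \emph{Y. Kodama, B.G. Konopelchenko,} Singular sector of the Burgers-Hopf hierarchy and deformations of hyperelliptic curves, J. Phys. A, \textbf{35}, L489--L500 (2002).

\bibitem{Givental} \emph{A. Givental,} $A_{n-1}$ singularities and $n$KdV hierarchies, Moscow Math. J., \textbf{3}, 475--505 (2003).

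\bibitem{Dubr1} \emph{B. Dubrovin,} Geometry of 2D topological field theories, Lecture Notes in Math., \textbf{1620}, 120--348, Springer, 1996.

\bibitem{Rakhimov} \emph{A.Kh. Rakhimov,} Singularities of Riemann invariants, Funct. Anal. Appl., \textbf{27}, 39--50 (1993).

\bibitem{Dubr2} \emph{B. Dubrovin,} On universality of critical behaviour in Hamiltonian PDEs, arXiv:0804.3790.

\bibitem{Shav1} \emph{A. Shavlukov,} Genericity of singularities of solutions to quasilinear systems on compact sets, arXiv:2610.38370.

\bibitem{Shav2} \emph{A. Shavlukov,} The fold singularity of solutions to the system equivalent to the nonlinear stationary transonic equation, arXiv:2611.41261.

\bibitem{Kon} \emph{B. Konopelchenko,} Unfolding of singularities and differential equations, arXiv:1112.2976.

\bibitem{KAM} \emph{B. Konopelchenko, L. Mart\'{\i}nez Alonso, E. Medina,} Hodograph solutions of the dispersionless coupled KdV hierarchies, critical points and the Euler-Poisson-Darboux equation, J. Phys. A, \textbf{43}, 434020 (2010).

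\bibitem{KKS} \emph{Y. Kodama, B. Konopelchenko, W.K. Schief,} Critical points, Lauricella functions and Whitham-type equations, arXiv:1411.5856.

\bibitem{CE} \emph{T. Chmutova, P. Etingof,} On some representations of the rational Cherednik algebra, arXiv:math/0303194.

\bibitem{AGV} \emph{V.I. Arnold, S.M. Gusein-Zade, A.N. Varchenko,} Singularities of differentiable maps, vol. I, Birkh\"auser, Boston, 1985.

\bibitem{Tsarev} \emph{S.P. Tsarev,} The geometry of Hamiltonian systems of hydrodynamic type. The generalized hodograph method, Math. USSR Izv., \textbf{37}, 397--419 (1991).

\bibitem{Szego} \emph{G. Szeg\H{o},} Orthogonal polynomials, 4th ed., AMS, Providence, 1975.

\bibitem{EGL} \emph{P. Etingof, E. Gorsky, I. Losev,} Representations of rational Cherednik algebras with minimal support and torus knots, arXiv:1304.3412.

\bibitem{CLO} \emph{D. Cox, J. Little, D. O'Shea,} Using algebraic geometry, 2nd ed., Springer, New York, 2005.

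\bibitem{Saito} \emph{K. Saito,} Quasihomogene isolierte Singularit\"aten von Hyperfl\"achen, Invent. Math., \textbf{14}, 123--142 (1971).

\end{thebibliography}
\end{document}
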